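\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{A general central limit theorem for the likelihood ratio\\ in mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nonparametric mixture model the likelihood-ratio statistic $\Lambda_n$ commonly diverges under the null hypothesis, and neither Wilks's theorem nor its boundary versions describe its distribution. This paper gives a finite-sample normal approximation that applies to an arbitrary convex family of densities. The Wasserstein distance between the unstandardized statistic and the normal law with the same mean and variance is at most $C\tau(1+H)^{1/2}\log(2+E\Lambda_n)$, where $C$ is an absolute constant, $H$ measures the sum of squared leverages and $\tau$ the largest fitted log density ratio. There is no condition on dimension, smoothness, identifiability or Fisher information, and the null density may lie on the boundary. An example shows that the dependence on leverage is sharp up to the logarithm. Together with a general lower bound on the variance, the result gives asymptotic normality for the unrestricted Poisson mixture at every non-zero compactly supported mixing distribution, and for Gaussian location mixtures in every dimension at compactly supported mixing distributions having a uniform component. The mean and variance are not evaluated in closed form.

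\bigskip
\noindent\emph{Some key words:} convex model; empirical Bayes; leverage; likelihood-ratio statistic; non-standard likelihood theory; nonparametric maximum likelihood; Wilks phenomenon.
\end{abstract}

\section{Introduction}\label{secIntro}

Let $\F$ be a convex family of probability densities, and let $f_0$ be one of its members. The main instance is the mixture model
\[
f_G(x)=\int f(x;\theta)\,G(d\theta),
\]
in which $G$ ranges over all distributions on a parameter set, or over a convex subset such as the symmetric or the symmetric unimodal distributions. The likelihood-ratio statistic for testing $f_0$ against $\F$ is
\begin{equation}\label{eqLR}
\Lambda_n=2\sup_{f\in\F}\sum_{i=1}^n\log\frac{f(X_i)}{f_0(X_i)}.
\end{equation}

The smallest such family is the segment joining two densities. Battey, McCullagh and Xiang (2024) showed that even here the null behaviour is non-standard when $f_0$ is Gaussian and the other end point has heavy tails. They went on to ask what happens when the second component belongs to a nonparametric class, as it usually does in empirical Bayes work. The maximum in \eqref{eqLR} is then attained by an estimator of the type introduced by Kiefer and Wolfowitz (1956).

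In the nonparametric setting $\Lambda_n$ can diverge for two different reasons. The parameter set may be unbounded (Hartigan, 1985), or the true mixing distribution may have infinite support (Zhang and Volgushev, 2025). One or other circumstance is present in most applications. The usual route to a limit law, through weak convergence of a score process, is then closed.

The purpose of this paper is to show that convexity determines the shape of the distribution in the divergent case. Provided that individual observations do not have too much influence on the fit, $\Lambda_n$ is close to normal, whatever the kernel and whatever the reason for divergence. The proof makes no expansion of the log likelihood in a parameter, and does not require the rate of divergence to be known.

\section{Preliminary insights and outline of results}\label{secPrelim}

Throughout, $X_1,\ldots,X_n$ are independent with common distribution $P$, and $f_0(X_i)>0$ almost surely. The null hypothesis is that $P$ has density $f_0$, but the main theorem does not require this. We assume that $\sup_{f\in\F}f(x)$ is finite for each $x$ and, to avoid questions of measurability, that $\F$ has a countable subfamily that is dense for pointwise convergence.

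Replacing $\F$ by its pointwise closure does not change $\Lambda_n$, and we do so without further comment; limits are allowed to lose mass. The closure is compact and convex, so a maximizer $\hat f$ exists, and the fitted values $\hat f(X_i)$ are positive and unique. Statements about other values of $\hat f$ hold for every choice of maximizer. Differentiation along the segment from $\hat f$ to $f$ gives the gradient inequality of Lindsay (1983),
\begin{equation}\label{eqGrad}
\sum_{i=1}^n f(X_i)/\hat f(X_i)\le n\qquad(f\in\F).
\end{equation}

Put $v_i=\log\{\hat f(X_i)/f_0(X_i)\}$ and $Y=\sum v_i=\Lambda_n/2$. Let $\tau\ge1$ be any number such that
\begin{equation}\label{eqTau}
E\sum_{i=1}^n v_i^4\,\one(|v_i|>\tau)\le1,
\end{equation}
and let $\bar v_i$ be the point of $[-\tau,\tau]$ nearest to $v_i$. With $\psi(v)=v+e^{-v}-1\ge0$, the choice $f=f_0$ in \eqref{eqGrad} gives $\sum\psi(v_i)\le Y$. Since $v^2\le(2+|v|)\psi(v)$, $|v|\le1+\psi(v)$ and $e^{-v}\le2+2\psi(v)$,
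\begin{equation}\label{eqResid}
\sum\bar v_i^2\le3\tau Y,\qquad \sum v_i^2\le(3+Y)^2,\qquad \min_i v_i\ge-\log(2+2Y).
\end{equation}

Discrepancy between two densities at a point is measured by
\[
\rho(x;f,g)=\min\{1,\,|\log f(x)-\log g(x)|\}.
\]
The \emph{leverage} $\lambda_i$ of the $i$th observation is the smallest $t\ge0$ for which
\begin{equation}\label{eqLev}
\rho^2(X_i;f,\hat f)\le t\Bigl\{t+\sum_{j=1}^n\rho^2(X_j;f,\hat f)\Bigr\}\qquad\text{for all }f\in\F.
\end{equation}
Thus $\lambda_i$ is small if the fit cannot be changed appreciably at $X_i$ without being changed at many other observations. It is at most one, and at most $1/N$ if the value $X_i$ occurs $N$ times. If the log fitted values ranged over a linear space and $\rho$ were not truncated, $\lambda_i$ would be the usual diagonal element of the hat matrix. Writing $\|\cdot\|_q$ for the $L^q$ norm of a random variable, we set
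\[
H=\Bigl\|\sum_{i=1}^n\lambda_i^2\Bigr\|_2,\qquad \mu_n=E\Lambda_n,\qquad \sigma_n^2=\var\Lambda_n.
\]
The error of the normal approximation is the Wasserstein distance
\[
W_n=\sup_\chi|E\chi(\Lambda_n)-E\chi(\mu_n+\sigma_nZ)|,
\]
where $Z$ is standard normal and $\chi$ ranges over functions with Lipschitz constant one. The standardized statistic is asymptotically normal whenever $W_n=o(\sigma_n)$.

The main result, Theorem \ref{thmMain}, is that
\[
W_n\le C\tau(1+H)^{1/2}\log(2+\mu_n).
\]
Theorem \ref{thmVar} is complementary. It shows that $\sigma_n^2$ is at least of order $d$ if $\F$ extends far enough from $f_0$ in $d$ nearly orthogonal directions, and $d$ is large compared with $H$. Only crude estimates are needed to apply the two theorems. For instance, $W_n=O\{(\log\log n)^2\}$ for \emph{every} convex family of count distributions, provided that the null probabilities decay geometrically. This and other consequences are given in \S\ref{secNP}.

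A Gaussian analogue explains the method, although it plays no part in the proofs. For a closed convex set $\mathcal C$ and a standard Gaussian vector $\xi$, the gradient of $\sup_{\theta\in\mathcal C}(\langle\theta,\xi\rangle-|\theta|^2/2)$ is the projection of $\xi$ on $\mathcal C$, which is a contraction. Reveal $\xi$ gradually as the end point of a Brownian motion. The conditional expectation of the supremum is then a martingale whose instantaneous standard deviation is a Lipschitz function of the current position, and so is nearly deterministic in any dimension. Such a martingale is nearly Gaussian. We carry out this programme directly on the sample, with \eqref{eqGrad} in place of the contraction property. Leverage is the price of discreteness.

\section{Existing literature}\label{secLit}

For two known components, Battey et al.\ (2024) obtained a conditional limit law different from $\chi^2_1$, and Ming et al.\ (2026) proved a finite-sample exponential tail bound. For two Gaussian components, one with unknown mean, the limit is of extreme-value type (Bickel and Chernoff, 1993; Liu and Shao, 2004); that model is not convex.

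For nonparametric Gaussian and Poisson mixtures on a bounded parameter set, Aza\"is, Gassiat and Mercadier (2009) found a tight limit under a point-mass null. Zhang and Volgushev (2025, 2026) showed that there is a tight limit if the true mixing distribution has finite support, and that $\Lambda_n$ diverges otherwise. They give no limit law in the second case. Jiang and Zhang (2019) bounded the rate of divergence between $(\log n)^{1/2}$ and $\log n$ for univariate Gaussian mixtures with a growing parameter set, and Ghosh et al.\ (2026) studied concentration of the maximized log likelihood for Gaussian mixtures.

Normal limits for statistics of this kind are known for multinomial models with many cells (Morris, 1975), monotone densities under uniform sampling (Groeneboom and Pyke, 1983), exponential families of growing dimension (Portnoy, 1988) and various smoothing problems (Fan, Zhang and Zhang, 2001). Each rests on an explicit formula for the statistic or a quadratic approximation to it. Boucheron and Massart (2011) give general concentration inequalities but not limit laws.

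The closest earlier result is that of Goldstein, Nourdin and Peccati (2017), who proved a normal approximation for squared lengths associated with the projection of a Gaussian vector on a convex set. It belongs to the circle of second-order Poincar\'e inequalities (Chatterjee, 2009), and the Brownian argument sketched above is in the spirit of Eldan, Mikulincer and Zhai (2020). Chatterjee (2008) gives a general normal approximation based on resampling coordinates. The new ingredient here is Lemma \ref{lemResponse}, which obtains the necessary second-order information from \eqref{eqGrad} alone. Small leverage as a condition for normality goes back to Huber (1973).

\section{Stability of the fitted density}\label{secStab}

In this section and the next, $C$ denotes an absolute constant whose value may change from line to line. Dependence on the sample is shown by writing $Y(S)$, $v_i(S)$ and $\lambda_i(S)$.

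\subsection{Replacement of observations}

\begin{lemma}\label{lemReplace}
Let $S=(x_1,\ldots,x_n)$ and $S'=(x_1',\ldots,x_n')$ agree outside a set $A$ of indices, and let $f$ and $g$ be maximizers for $S$ and $S'$. For $j\notin A$ put $z_j=v_j(S')-v_j(S)$. Then
\begin{equation}\label{eqReplace}
\max\Bigl\{\sum_{j\notin A}z_j^2,\ \Bigl|\sum_{j\notin A}z_j\Bigr|\Bigr\}\le\sum_{l\in A}\{\rho(x_l;f,g)+\rho(x_l';f,g)\}.
\end{equation}
If $A=\{l\}$, then in addition
\begin{equation}\label{eqOne}
\max\{\rho(x_l;f,g),\rho(x_l';f,g)\}\le4\max\{\lambda_l(S),\lambda_l(S')\},\qquad z_j^2\le8\lambda_j(S')\quad(j\ne l).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eqGrad} to each sample, using the maximizer for the other. Since $1-y\le\min(1,|\log y|)$,
\[
\sum_{j\notin A}(e^{z_j}-1)\le\sum_{l\in A}\rho(x_l;f,g),\qquad
\sum_{j\notin A}(e^{-z_j}-1)\le\sum_{l\in A}\rho(x_l';f,g).
\]
The inequalities $z\le e^z-1$ and $z^2\le e^z+e^{-z}-2$ give \eqref{eqReplace}.

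For $A=\{l\}$, let $\bar\rho\le1$ and $\bar\lambda$ be the two maxima in \eqref{eqOne}. By \eqref{eqReplace}, the sum of $\rho^2(\cdot\,;f,g)$ over either sample is at most $3\bar\rho$. Definition \eqref{eqLev} gives $\bar\rho^2\le\bar\lambda(\bar\lambda+3\bar\rho)$, so $\bar\rho\le4\bar\lambda$. Finally $z_j^2\le2$, whence $z_j^2\le2\rho^2(x_j;f,g)\le2\lambda_j(S')(1+3)$.
\end{proof}

From now on $S=(X_1,\ldots,X_n)$, and $X_1^*,\ldots,X_n^*$ is an independent copy. Let $S^{(i)}$ be $S$ with $X_i$ replaced by $X_i^*$. The variable $Y_{-i}=Y(S^{(i)})-v_i(S^{(i)})$ does not involve $X_i$, and Lemma \ref{lemReplace} shows that
\begin{equation}\label{eqInc}
Y-Y_{-i}=v_i+r_i,\qquad |r_i|\le2,\qquad E\sum r_i^2\le128H.
\end{equation}

\subsection{Response to a change in the sampling distribution}

Let $E_k$ denote expectation given $X_1,\ldots,X_k$ only, and put $H_k=E_k\sum_{i=1}^n\lambda_i^2$. The next lemma says that the first $k$ fitted values, taken together, are only weakly correlated with any linear statistic of the remaining observations.

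\begin{lemma}\label{lemResponse}
Let $m=n-k\ge1$. Let $u$ be a function, possibly depending on $X_1,\ldots,X_k$, with $\int u\,dP=0$ and $m\int u^2dP\le1$. Put $U=\sum_{l>k}u(X_l)$. Then
\begin{align}
\sum_{j\le k}\{E_k(\bar v_jU)\}^2&\le C(1+H_k)^{1/2},\label{eqRespA}\\
\{E_k(\bar v_jU)\}^4&\le C\tau^4(1+H_k)\,E_k\lambda_j^2\qquad(j\le k).\label{eqRespB}
\end{align}
\end{lemma}

\begin{proof}
The first $k$ observations are held fixed, and sums over $l$ are over $l>k$. Write $u$ as the sum of the centred versions of $u\one(|u|>1/4)$ and $u\one(|u|\le1/4)$. It is enough to treat each part separately, and we call each of them $u$ in turn.

The first part satisfies $m\int|u|\,dP\le8$. Since $S^{(l)}$ is independent of $X_l$,
\[
E_k(\bar v_jU)=\sum_lE_k\bigl[\{\bar v_j(S)-\bar v_j(S^{(l)})\}u(X_l)\bigr].
\]
By Lemma \ref{lemReplace}, the differences in braces form a vector of length at most $\sqrt2$, whose $j$th entry is at most $\{8\lambda_j(S^{(l)})\}^{1/2}$ in absolute value. Both bounds follow.

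The second part satisfies $|u(x)-u(x')|\le1/2$ and $m\int u^2dP\le1$. It is handled in three steps.

\emph{A coupling.} Fix $0\le t\le1$. Given all the $X_l$ and $X_l^*$, toss independent coins and replace $X_l$ by $X_l^*$ with probability
\[
w_l=t\{u(X_l^*)-u(X_l)\}_+\le1/2.
\]
Let $A$ be the set of replaced indices and $S_t$ the resulting sample. For bounded $\chi$, symmetry gives $E_k[w_l\{\chi(X_l^*)-\chi(X_l)\}]=t\int u\chi\,dP$. Hence the last $m$ entries of $S_t$ are independent with density $1+tu$ relative to $P$. Also $\sum_lE_kw_l^2\le1$.

\emph{The fit changes little.} Write $S[l,x]$ and $S_t[l,x]$ for the two samples with their $l$th entry set to $x$, and define
\begin{align*}
\delta_l(x)&=\min\{1,\,|v_l(S[l,x])-v_l(S_t[l,x])|\},\\
\eta_l&=4\max\{\lambda_l(S[l,X_l]),\,\lambda_l(S[l,X_l^*])\}.
\end{align*}
Define $\eta_l'$ in the same way from $S_t$. None of these depends on the $l$th coin, and the random function $\delta_l$ is independent of $(X_l,X_l^*)$.

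Let $f$ and $g$ be maximizers for $S$ and $S_t$, and let $l\in A$. Comparing both with the fit to $S_t[l,X_l]$, and using \eqref{eqOne}, gives $\rho(X_l;f,g)\le\delta_l(X_l)+\eta_l'$. Comparing both with the fit to $S[l,X_l^*]$ gives $\rho(X_l^*;f,g)\le\delta_l(X_l^*)+\eta_l$. By \eqref{eqReplace}, therefore,
\begin{equation}\label{eqOmega}
\sum_{j\notin A}\{v_j(S_t)-v_j(S)\}^2\le\Omega,\qquad\sum_{j=1}^n\rho^2(X_j;f,g)\le2\Omega,
\end{equation}
where
\[
\Omega=\sum_{l\in A}\{\delta_l(X_l)+\delta_l(X_l^*)+\eta_l+\eta_l'\}.
\]

The key observation is that the terms $\delta_l$ are controlled by the indices that were \emph{not} replaced. For these, $\delta_l(X_l)\le|v_l(S_t)-v_l(S)|$, so
\[
\sum_lE_k\delta_l(X_l^*)^2=\sum_lE_k\delta_l(X_l)^2\le2\sum_lE_k\{(1-w_l)\delta_l(X_l)^2\}\le2E_k\Omega.
\]
Next, $\sum_lE_k\eta_l^2\le32H_k$. A change of measure in the other coordinates gives
\[
E_k(w_l\eta_l')=E_k\Bigl[w_l\eta_l\prod_{i>k,\,i\ne l}\{1+tu(X_i)\}\Bigr]\le(e\,E_kw_l^2\;E_k\eta_l^2)^{1/2},
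\]
because the product is independent of $w_l$ and has second moment at most $e$. In computing $E_k\Omega$ we may replace $\one(l\in A)$ by $w_l$. The Cauchy--Schwarz inequality then gives $E_k\Omega\le2(2E_k\Omega)^{1/2}+CH_k^{1/2}$. As $\Omega$ is bounded, it follows that
\begin{equation}\label{eqEOmega}
E_k\Omega\le C(1+H_k)^{1/2}
\end{equation}
uniformly in $t$.

\emph{From differences to covariances.} For $j\le k$, the function
\[
\gamma(t)=E_k\bar v_j(S_t)=E_k\Bigl[\bar v_j(S)\prod_l\{1+tu(X_l)\}\Bigr]
\]
is a polynomial with $\gamma'(0)=E_k(\bar v_jU)$. Put
\[
\Xi_t=\sum_l\frac{u(X_l)\one(l\notin A)}{1-w_l}.
\]
Averaging the $l$th term over the $l$th coin shows that $E_k\{\bar v_j(S)\Xi_t\}=\gamma'(0)$ and $E_k\{\bar v_j(S_t)\Xi_t\}=\gamma'(t)$. Since $\gamma'(0)=\gamma(1)-\gamma(0)-\int_0^1\{\gamma'(t)-\gamma'(0)\}dt$, we have
\begin{equation}\label{eqIdent}
E_k(\bar v_jU)=E_k\{\bar v_j(S_1)-\bar v_j(S)\}-\int_0^1E_k\bigl[\{\bar v_j(S_t)-\bar v_j(S)\}\Xi_t\bigr]dt.
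\end{equation}
The terms of $\Xi_t$ are independent, centred and bounded by one, with total variance at most two, so $E_k\Xi_t^4\le C$. Now \eqref{eqRespA} follows from \eqref{eqOmega}--\eqref{eqIdent} by the Cauchy--Schwarz inequality. Moreover, \eqref{eqLev} and \eqref{eqOmega} give
\[
|\bar v_j(S_t)-\bar v_j(S)|\le2\tau\rho(X_j;f,g)\le2\tau\lambda_j^{1/2}(1+2\Omega)^{1/2}.
\]
Substitution in \eqref{eqIdent}, and H\"older's inequality with exponents $4,2,4$, yield \eqref{eqRespB}.
\end{proof}

\section{Distribution of the likelihood-ratio statistic}\label{secMain}

\subsection{Normal approximation}

\begin{theorem}\label{thmMain}
There is an absolute constant $C$ such that, for every convex family $\F$, every $f_0\in\F$ and every $P$ as in \S\ref{secPrelim}, every $n$, and every $\tau\ge1$ satisfying \eqref{eqTau},
\[
W_n\le C\,\tau\,(1+H)^{1/2}\log(2+\mu_n).
\]
\end{theorem}

\begin{remark}
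The standard comparison of the Kolmogorov and Wasserstein distances gives
\[
\sup_x|\PP(\Lambda_n\le\mu_n+\sigma_nx)-\Phi(x)|\le(W_n/\sigma_n)^{1/2}.
\]
When this is small, calibration of the test reduces to finding two moments. Because $P$ is arbitrary, the theorem applies equally under alternatives and under misspecification.
\end{remark}

The proof depends on the following lemma. Write $K=\tau^2(1+H)$, and let $\xi_k=E_kY-E_{k-1}Y$ be the martingale increments of $Y$, with conditional standard deviations $\omega_k=(E_{k-1}\xi_k^2)^{1/2}$.

\begin{lemma}\label{lemCondVar}
For each $k$, $E\xi_k^2\le CK(1+\mu_n)/n$. Furthermore,
\[
\sum_{k=1}^n\var\omega_k\le CK\log(2+\mu_n).
\]
\end{lemma}

\begin{proof}
Write $Y-Y_{-j}=\bar v_j+R_j$. By \eqref{eqTau} and \eqref{eqInc}, $E\sum(R_j^2+R_j^4)\le C(1+H)$. Since $Y_{-k}$ does not involve $X_k$,
\begin{equation}\label{eqXi}
\xi_k=(E_k-E_{k-1})(Y-Y_{-k}).
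\end{equation}
The first claim follows from \eqref{eqResid} and exchangeability.

Fix $0\le k<n$, put $m=n-k$, and define a random element of $L^2(P)$ by
\[
\Gamma(x)=E(Y\mid X_1,\ldots,X_k,X_{k+1}=x)-E_kY.
\]
Its norm is $\|\Gamma\|=\omega_{k+1}$. For $j\le k$, define $\Gamma_{-j}$ in the same way from $Y_{-j}$. It does not depend on $X_j$, and $\Delta_j=\Gamma-\Gamma_{-j}$ has $P$-mean zero.

Let $g\in L^2(P)$ have mean zero and norm one, and put $U=m^{-1/2}\sum_{l>k}g(X_l)$. Symmetry in the last $m$ observations gives
\[
m^{1/2}\langle\Delta_j,g\rangle=E_k\{(\bar v_j+R_j)U\}.
\]
Here $\{E_k(R_jU)\}^2\le E_kR_j^2$, and Lemma \ref{lemResponse} holds uniformly in $g$. Since $EH_k^2\le H^2$, we obtain
\begin{equation}\label{eqDelta}
E\sup_g\sum_{j\le k}\langle\Delta_j,g\rangle^2\le\frac{CK}m,\qquad
E\sum_{j\le k}\|\Delta_j\|^4\le\frac{CK^2}{m^2}.
\end{equation}

Put $b^2=K/m$ and $\Psi(\Gamma)=(\|\Gamma\|^2+b^2)^{1/2}$. The gradient $\Gamma/\Psi(\Gamma)$ has norm at most one and Lipschitz constant $1/b$, so
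\[
|\Psi(\Gamma)-\Psi(\Gamma_{-j})|\le|\langle\Delta_j,\Gamma\rangle|/\Psi(\Gamma)+\|\Delta_j\|^2/(2b).
\]
The Efron--Stein inequality states that $\var T\le\sum_jE(T-T_j)^2$ whenever $T$ is a square-integrable function of independent variables and $T_j$ does not depend on the $j$th of them (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). With \eqref{eqDelta} it gives $\var\Psi(\Gamma)\le CK/m$. The same bound holds for $\var\omega_{k+1}$, because $0\le\Psi(\Gamma)-\omega_{k+1}\le b$. Combining this with the first claim,
\[
\sum_k\var\omega_k\le CK\sum_{m=1}^n\min\Bigl(\frac1m,\frac{1+\mu_n}n\Bigr)\le CK\log(2+\mu_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We first make the conditional variances deterministic. Put $s_k^2=E\xi_k^2$, take independent standard normal variables $Z_k$ independent of the data, and set
\[
\tilde\xi_k=\begin{cases}s_k\xi_k/\omega_k&\omega_k>s_k/2,\\ s_kZ_k&\text{otherwise.}\end{cases}
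\]
In the filtration generated by the pairs $(X_k,Z_k)$, these are martingale increments with conditional variances $s_k^2$. In either case the conditional second moment of $\xi_k-\tilde\xi_k$ is at most $5(\omega_k-s_k)^2$, and $E(\omega_k-s_k)^2\le2\var\omega_k$. Writing $M_k=\tilde\xi_1+\cdots+\tilde\xi_k$, Lemma \ref{lemCondVar} gives
\begin{equation}\label{eqClose}
E(Y-EY-M_n)^2\le CK\log(2+\mu_n).
\end{equation}

Let $\zeta_k=(E_k-E_{k-1})(v_k-\bar v_k)$. By \eqref{eqTau}, \eqref{eqInc} and \eqref{eqXi}, we have $|\xi_k-\zeta_k|\le6\tau$ and $\sum E|\zeta_k|^3\le8$. Hence $s_k\le8\tau$ and
\[
E|\tilde\xi_k|^3\le CE|\xi_k|^3\le C\tau s_k^2+CE|\zeta_k|^3.
\]

What remains is Lindeberg's replacement argument with smoothing, as in Bolthausen (1982). Let $\chi$ have Lipschitz constant one. Put $a_k=64K+\sum_{l>k}s_l^2$ and $\chi_k(x)=E\chi(x+a_k^{1/2}Z)$. Then $|\chi_k'''|\le2/a_k$ and $\chi_{k-1}(x)=E\chi_k(x+s_kZ)$. The first two conditional moments of $\tilde\xi_k$ agree with those of $s_kZ$, so Taylor's theorem gives
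\[
|E\chi_k(M_k)-E\chi_{k-1}(M_{k-1})|\le CE|\tilde\xi_k|^3/a_k.
\]
Since $a_{k-1}\le2a_k$ and $\sum s_k^2\le CK(1+\mu_n)$,
\[
\sum_ks_k^2/a_k\le2\log(a_0/a_n)\le C\log(2+\mu_n).
\]
Summing over $k$, and removing the smoothing at a cost of at most $16K^{1/2}$, we find
\[
|E\chi(M_n)-E\chi(\sigma_nZ/2)|\le CK^{1/2}+C\tau\log(2+\mu_n).
\]
Together with \eqref{eqClose} and $\Lambda_n=2Y$, this proves the theorem.
\end{proof}

Small leverage is not necessary for normality, as sparse multinomial models show. It cannot be omitted from a general theorem, however, and the exponent $1/2$ cannot be reduced.

\begin{example}\label{exSharp}
Let $f_0$ be uniform on a set of $2n^4$ points, divided into two equal halves, and sample from $f_0$. For a subset $T$ of size $n$, let $b(T)$ be the absolute difference between its counts in the two halves, and put $c(T)=1+b(T)/(4n)$. Let $\F$ be the convex hull of $f_0$ and all densities $f_T\propto1+c(T)\one_T$. The normalizing factors relative to $f_0$ lie between $1$ and $1+n^{-3}$.

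With probability $1-O(n^{-2})$ the sample $S$ has no ties. If $|S\cap T|=n-j$, then $c(T)\le c(S)+j/(2n)$, so $c(T)(1-j/n)\le c(S)$. The sample average of $f/f_0$ is therefore at most $1+c(S)$ for every $f\in\F$. Jensen's inequality and the choice $f=f_S$ give
\[
\Lambda_n=2n\log\{2+b(S)/(4n)\}+O(n^{-2}).
\]
It follows that $4n^{-1/2}(\Lambda_n-2n\log2)$ converges to $|Z|$ in distribution and in its first two moments. Thus $W_n$ is of exact order $n^{1/2}$.

Near equality in Jensen's inequality forces $v_i=\log\{1+c(S)\}+o(1)$ when there are no ties, while always $-\log n\le v_i\le1$. Hence $\tau=1$ is admissible for large $n$. Since $H\le n$, the bound in Theorem \ref{thmMain} is $O(n^{1/2}\log n)$. \qed
\end{example}

\subsection{Divergence of the variance}

Passing to a submodel gives a lower bound for $\Lambda_n$, but says nothing immediate about its variance. The next theorem shows that a submodel does nevertheless bound the variance from below. Only one-sided directions are required, so it applies on the boundary.

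\begin{theorem}\label{thmVar}
Suppose that $f_0(1+rg_l)\in\F$ for $l=1,\ldots,d$ and some $r>0$. Under $P$, let the $g_l$ have mean zero, variance one, fourth moments at most $\kappa$, and a covariance matrix whose largest eigenvalue is at most two. If
\begin{equation}\label{eqVarCond}
\|3+\Lambda_n\|_2\,(\kappa^{1/2}+r^{-1})\le n^{1/2}/32,
\end{equation}
then $\sigma_n\ge d^{1/2}/32-16H^{1/2}$.
\end{theorem}

\begin{remark}\label{remComp}
Under the null hypothesis, let $h_l=f_l/f_0$, where $f_l\in\F$, $Eh_l=1$ and $Eh_l^2\ge4$. Suppose that the Gram matrix of the functions $h_l/\|h_l\|_2$ has largest eigenvalue at most $3/2$. Since $\var h_l\ge3Eh_l^2/4$, the standardized versions of the $h_l$ satisfy the hypotheses on the $g_l$, with $r=1$ and $\kappa=1+\max Eh_l^4$.
\end{remark}

\begin{proof}
Put $B_l=\sum_ig_l(X_i)$ and $T=\sum_iT_i$, where
\[
T_i=\frac1n\sum_{l=1}^dg_l(X_i)\{B_l-g_l(X_i)\}_+.
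\]
Each $T_i$ has mean zero given the observations other than $X_i$, and $ET_i^2\le2d/n$. For $j\ne i$, let $T_{ij}$ be $T_i$ with $X_j$ also omitted from the sums in braces. Then $E(T_iT_j)=E\{(T_i-T_{ij})(T_j-T_{ji})\}$ and $E(T_i-T_{ij})^2\le2d/n^2$. Hence $ET^2\le4d$, and $\cov(Y,T)\le\sigma_nd^{1/2}$.

In the other direction, \eqref{eqInc} gives
\[
\cov(Y,T)=\sum_iE\{(v_i+r_i)T_i\}\ge\sum_iE(v_iT_i)-16(dH)^{1/2}.
\]
By \eqref{eqResid}, replacing $\{B_l-g_l(X_i)\}_+$ by $(B_l)_+$ changes the last sum by at most
\[
n^{-1}E\sum_{i,l}|v_i|\,g_l(X_i)^2\le d\,\|3+Y\|_2(\kappa/n)^{1/2}.
\]
Now $1+rg_l\ge0$ and $v\ge1-e^{-v}$, so \eqref{eqGrad} implies
\[
\sum_i\{1+rg_l(X_i)\}v_i\ge\sum_i\{1+rg_l(X_i)\}(1-e^{-v_i})\ge rB_l.
\]
In other words, $\sum_ig_l(X_i)v_i\ge B_l-Y/r$.

Condition \eqref{eqVarCond} implies $\kappa\le n$, and so $EB_l^4\le4n^2$. H\"older's inequality then gives $E(B_l)_+=E|B_l|/2\ge n^{1/2}/4$, whence $E(B_l)_+^2\ge n/16$. Consequently
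\[
\sum_iE(v_iT_i)\ge\frac d{16}-\frac{d\,\|3+Y\|_2}{n^{1/2}}(r^{-1}+\kappa^{1/2})\ge\frac d{32},
\]
and the two bounds on the covariance give the result.
\end{proof}

\section{Nonparametric mixtures}\label{secNP}

In this section and the appendices the data are drawn from $f_0$, the sample size is large, and the positive constants $c,C$ may depend on the null model.

\subsection{Bounds that hold for every convex family}

Leverage is appreciable only where observations are sparse, which in the following two settings means the edge of the sample. The resulting bounds are uniform over all convex families, however they are constrained. Proofs are in Appendix \ref{appBounds}.

\begin{theorem}\label{thmCounts}
Let $f_0$ be a probability mass function on $\{0,1,\ldots\}$ such that $f_0(x+1)\le\gamma f_0(x)$ for some $\gamma<1$ and all large $x$. For every convex family of mass functions containing $f_0$,
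\[
H\le C,\qquad W_n\le C(\log\log n)^2.
\]
\end{theorem}

\begin{theorem}\label{thmGauss}
Let $\phi$ be the standard Gaussian density on $\RR^p$, and let $f_0=\phi\star G_0$, where $G_0$ has compact support. For every convex family of convolutions $\phi\star G$ containing $f_0$,
\[
H\le C(\log n)^{p-1},\qquad W_n\le C(\log n)^{(p-1)/2}(\log\log n)^2.
\]
\end{theorem}

\subsection{Implications}

The first corollary supplies a limit law in the divergent case identified by Zhang and Volgushev (2025), for mixing distributions with a uniform component. The parameter set may be bounded or unbounded, and $G_0$ may also have atoms, such as the null atom of a signal-detection model.

\begin{corollary}\label{corCont}
Let $f_0=f_{G_0}$ be a Gaussian mixture as in Theorem \ref{thmGauss}, or a Poisson mixture as in Theorem \ref{thmCounts}, in which case put $p=1$. Suppose that $G_0$ dominates a positive multiple of Lebesgue measure on some cube. Let $\F$ be any convex family of mixtures of the same kernel that contains $f_G$ for every distribution $G\le2G_0$. Then
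\[
\sigma_n^2\ge c\Bigl(\frac{\log n}{\log\log n}\Bigr)^p,\qquad
\frac{W_n}{\sigma_n}\le\frac{C(\log\log n)^{2+p/2}}{(\log n)^{1/2}}.
\]
In particular, $(\Lambda_n-\mu_n)/\sigma_n$ converges in distribution to $N(0,1)$.
\end{corollary}

The second concerns divergence of Hartigan's type. It includes the test of a specified Poisson distribution against all Poisson mixtures.

\begin{corollary}\label{corPois}
Let $\F$ consist of all Poisson mixtures, and let $G_0$ be any compactly supported distribution on $[0,\infty)$ other than the point mass at zero. Then $\sigma_n\to\infty$, and $(\Lambda_n-\mu_n)/\sigma_n$ converges in distribution to $N(0,1)$.
\end{corollary}

Both are proved in Appendix \ref{appScores} by constructing directions for Theorem \ref{thmVar}.

\subsection{Example}

We return to the composite mixtures of Battey et al.\ (2024). They call two densities tail-equivalent if their ratio has a finite non-zero limit, and find that tail-equivalent choices of the heavy-tailed component give asymptotically the same statistic. That comparison is made for one density at a time. It does not carry over to the supremum over an equivalence class, contrary to the conclusion drawn there.

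\begin{example}\label{exTail}
Let $p=1$ and $f_0=\phi$. Let $f_1$ be a symmetric Gaussian convolution with $-\log f_1(x)=o(x^2)$. Take $\F$ to be the convex family of mixtures of $\phi$ with symmetric Gaussian convolutions that are tail-equivalent to $f_1$.

Put $h_\theta(x)=e^{-\theta^2/2}\cosh(\theta x)$. For $0<\epsilon<1$ the density $(1-\epsilon)h_\theta\phi+\epsilon f_1$ is tail-equivalent to $f_1$, so $h_\theta\phi$ lies in the closure of $\F$. Since $E(h_\theta h_{\theta'})=\cosh(\theta\theta')$, the normalized inner product is at most $2e^{-(\theta-\theta')^2/2}$ for $\theta,\theta'>0$. Also $Eh_\theta^4\le e^{6\theta^2}$.

Remark \ref{remComp} therefore applies to $\theta=3,6,\ldots,3d$, where $d=\lfloor(\log n)^{1/3}\rfloor$, with $\kappa=n^{o(1)}$. Condition \eqref{eqVarCond} holds by \eqref{eqThree} below, so $\sigma_n\ge c(\log n)^{1/6}$. By Theorem \ref{thmGauss} the statistic is asymptotically normal. Being non-negative, it also diverges in probability. \qed
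\end{example}

\appendix
\section*{Appendices}

\section{Proofs of Theorems \ref{thmCounts} and \ref{thmGauss}}\label{appBounds}

Write $L=\log n$, and put $p=1$ for count data. In both settings we show that, for each fixed $a>0$,
\begin{equation}\label{eqThree}
\|Y\|_8\le CL^{p+1},\qquad H\le CL^{p-1},\qquad \PP\bigl(\max_iv_i>C_a\log L\bigr)\le C_aL^{-a}.
\end{equation}
This is enough. By \eqref{eqResid} and Markov's inequality, the last bound also holds for $\max|v_i|$. The left side of \eqref{eqTau} is at most $\|3+Y\|_8^4\,\PP(\max|v_i|>\tau)^{1/2}$. Taking $a$ large shows that $\tau=C\log L$ is admissible, and Theorem \ref{thmMain} applies with $\log(2+\mu_n)\le C\log L$.

\subsection{Count data}

Let $N_x$ be the frequency of $x$ and $m_x=nf_0(x)$ its mean. Each interval $[2^j,2^{j+1})$ contains at most $C$ of the numbers $m_x$, and so at most $CL$ of them exceed one.

Since $\lambda_i\le1/N_{X_i}$, we have $\sum\lambda_i^2\le\sum_x\one(N_x>0)/N_x$. For a binomial variable, $E\{\one(N_x>0)/N_x^2\}\le\min(m_x,6/m_x^2)$. The triangle inequality gives $H\le C$.

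The statistic $Y$ is bounded by its value in the saturated model,
\[
D=\sum_x\{N_x\log(N_x/m_x)-N_x+m_x\}.
\]
A term with $m_x\ge1$ is at most $(N_x-m_x)^2/m_x$, and has bounded $L^8$ norm. A term with $m_x<1$ has $L^8$ norm at most $Cm_x^{1/8}\log(e/m_x)$. Hence $\|Y\|_8\le\|D\|_8\le CL$.

Finally let $\hat m_x=n\hat f(x)$. As $\sum\hat m_x\le n$,
\[
\sum_x(\hat m_x^{1/2}-N_x^{1/2})^2\le\sum_x\{N_x\log(N_x/\hat m_x)-N_x+\hat m_x\}\le D-Y\le D.
\]
At every observed value, therefore, $\hat m_x/m_x\le2(1+D)N_x/m_x$. For $t\ge1$,
\[
\PP\bigl(\max_xN_x/m_x>t\bigr)\le\sum_x\min(m_x,1/t)\le C(L+\log t)/t.
\]
Taking $t$ to be a power of $L$, and applying Markov's inequality to $D$, completes \eqref{eqThree}. \qed

\subsection{Gaussian convolutions}

Put $\epsilon=L^{-1/2}$ and partition $\RR^p$ into cubic cells of side $\epsilon$. Let $\mathcal B$ be the union of the $O(L^p)$ cells that meet a ball of radius $CL^{1/2}$ about the origin. The constant is chosen so that the event $\mathcal E$ that $\mathcal B$ contains the sample has probability at least $1-n^{-20}$. Always $\sum\lambda_i^2\le n$ and $Y\le C\sum(1+|X_i|^2)$, so the complement of $\mathcal E$ contributes negligibly to \eqref{eqThree}. We work on $\mathcal E$.

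\emph{Size of the statistic.} We use the covering argument of Ghosal and van der Vaart (2001). On $\mathcal B$, each $\phi(\cdot-\theta)$ is uniformly within $n^{-2}$ of a polynomial of degree at most $CL$: use zero if $|\theta|$ exceeds a suitable multiple of $L^{1/2}$, and the exponential series otherwise. The same is then true of every mixture. These polynomials lie in a bounded subset of a space of dimension $O(L^p)$. Hence there is a set $\mathcal N$ of at most $\exp(CL^{p+1})$ mixtures that approximates every mixture within $Cn^{-2}$ on $\mathcal B$. It follows that
\[
E(e^Y\one_{\mathcal E})\le\sum_{f\in\mathcal N}\Bigl\{\int_{\mathcal B}(f+Cn^{-2})\,dx\Bigr\}^n\le\exp(CL^{p+1}),
\]
which gives the first bound in \eqref{eqThree}.

\emph{Smoothness.} Let $f=\phi\star G$, where $G$ is a non-zero measure of mass at most one, and put $t(x)=\log\{\phi(0)/f(x)\}$. The posterior mean of $\exp(|\theta-x|^2/2)$ given $x$ is at most $e^{t(x)}$. The $j$th posterior moment of $|\theta-x|$ is therefore at most $C_j\{1+t(x)\}^{j/2}$; compare Jiang and Zhang (2009). Consequently, derivatives of $\log f$ of order $j\ge1$ obey a bound of the same form. In particular, $(1+t)^{1/2}$ is Lipschitz.

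Thus, if $f(y)\ge n^{-C}$, the derivatives of $\log f$ of order $j$ are $O(\epsilon^{-j})$ within unit distance of $y$. This applies to $f_0$ throughout $\mathcal B$. It also applies to $\hat f$ near every observation, because \eqref{eqGrad} gives $\hat f(X_i)\ge f_0(X_i)/n$.

\emph{Expected counts.} Let $m_Q$ be the expected count in a cell $Q\subset\mathcal B$. For $x\in Q$ it is comparable with $m(x)=n\epsilon^pf_0(x)$. We have $m(x)\ge n^{1/3}$ for $|x|\le L^{1/2}$. Beyond that radius, $\log m$ decreases along every ray at rate at least $L^{1/2}/2$, because $\nabla\log f_0(x)=-x+O(1)$. Integration in polar coordinates gives
\begin{equation}\label{eqEdge}
\sum_Q\min(m_Q,m_Q^{-1/2})\le C\epsilon^{-p}\cdot\epsilon L^{(p-1)/2}+o(1)\le CL^{p-1}.
\end{equation}

\emph{Leverage.} Fix a cell with $m_Q\ge1$, and divide it into subcubes of side $\epsilon/\lceil m_Q^{1/(4p)}\rceil$. Divide each subcube into $M^p$ equal cubic pieces. By Markov's inequality for polynomials, $M=M(p)$ can be chosen so that, for polynomials of degree less than $3p$, the supremum norm on a subcube is at most twice the maximum modulus on any set meeting all its pieces. Except with probability $C\exp(-cm_Q^{3/4})$, every piece in $Q$ contains at least $cm_Q^{3/4}$ observations. Suppose that this is so.

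Let $f\in\F$, and abbreviate $\rho_j=\rho(X_j;f,\hat f)$. We claim that, for $X_i\in Q$,
\begin{equation}\label{eqCell}
\rho_i\le Cm_Q^{-3/4}+C\Bigl(m_Q^{-3/4}\sum_j\rho_j^2\Bigr)^{1/2}.
\end{equation}
This is immediate if $\rho_j=1$ at all observations in $Q$. Otherwise $f\ge n^{-C}$ at some point of $Q$. On the subcube containing $X_i$, the function $\log(f/\hat f)$ is then within $Cm_Q^{-3/4}$ of its Taylor polynomial of degree $3p-1$. In each piece of this subcube choose the observation with the smallest $\rho_j$, and let $\rho^*$ be the largest of the chosen values. Then $\rho_i\le Cm_Q^{-3/4}+2\rho^*$, by the choice of $M$ if $\rho^*<1$ and trivially otherwise. Since $cm_Q^{3/4}\rho^{*2}\le\sum\rho_j^2$, this proves \eqref{eqCell}.

It follows that $\lambda_i\le Cm_Q^{-3/4}$. Using $\lambda_i\le1$ on the exceptional event, the contribution of $Q$ to $\sum\lambda_i^2$ has $L^2$ norm at most $Cm_Q^{-1/2}$. The cells with $m_Q<1$ contribute at most their combined count, which is binomial. By \eqref{eqEdge}, $H\le CL^{p-1}$.

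\emph{Largest fitted ratio.} With probability $1-O(L^{-a})$ the following all hold: $Y\le L^{a+p+1}$; every occupied cell has $m_Q\ge L^{-a-p}$; and every cell with $m_Q\ge L^{a+p+2}$ contains at least $m_Q/2$ observations. Since $\sum\psi(v_i)\le Y$, at most $eY$ observations have $v_i\ge1$. Each cell of the last kind therefore contains an observation with $v_j<1$.

By moving towards the origin, we see that every observation is within distance $C_a\epsilon\log L$ of such a cell. Over this distance $\log(\hat f/f_0)$ has gradient $O(1/\epsilon)$, so $\max v_i\le C_a\log L$. This completes \eqref{eqThree}. \qed

\section{Proofs of Corollaries \ref{corCont} and \ref{corPois}}\label{appScores}

\begin{proof}[Proof of Corollary \ref{corCont}]
We perturb $G_0$ by polynomials, as Zhang and Volgushev (2025) did, but allow the degree to grow with $n$. Let $I$ be the given cube. For a polynomial $\pi$ of degree at most $J\ge2$ in each coordinate, with $\int_I\pi=0$, put
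\[
g_\pi(x)=f_0(x)^{-1}\int_If(x;\theta)\pi(\theta)\,d\theta.
\]
Expansion in Legendre polynomials shows that the coefficients of $\pi$, and its supremum norm on $I$, are at most $e^{CJ}(\int_I\pi^2)^{1/2}$.

Replacing powers by Hermite polynomials in the Gaussian case, or by falling factorials in the Poisson case, gives a polynomial $\tilde\pi(X)$ that is unbiased for $\pi(\theta)$. Since $f_0$ has exponentially decaying tails, $\|\tilde\pi\|_2\le e^{CJ\log J}(\int_I\pi^2)^{1/2}$. Unbiasedness gives $\int_I\pi^2=E(g_\pi\tilde\pi)$, and therefore
\[
\sup_I|\pi|\le e^{CJ\log J}\|g_\pi\|_2.
\]

The functions $g_\pi$ have mean zero, and by the last inequality they form a space of dimension $d=(J+1)^p-1$. Take an orthonormal basis $g_1,\ldots,g_d$. If $J=\lfloor cL/\log L\rfloor$ with $c$ small, and $r=n^{-1/4}$, the corresponding measures $G_0\pm r\pi\one_I\,d\theta$ are distributions bounded by $2G_0$. Hence $f_0(1\pm rg_l)\in\F$. This also shows that $|g_l|\le1/r$, so we may take $\kappa=r^{-2}$.

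By \eqref{eqThree}, condition \eqref{eqVarCond} holds and $H=o(d)$. Theorem \ref{thmVar} gives $\sigma_n^2\ge cd$, and Theorems \ref{thmCounts} and \ref{thmGauss} give the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPois}]
Following Hartigan (1985), we use widely separated components. Write $f_0(x)=\alpha_x/x!$, where $\alpha_x=\int\theta^xe^{-\theta}G_0(d\theta)$. The ratios $b_x=\alpha_{x+1}/\alpha_x$ are non-decreasing by the Cauchy--Schwarz inequality, and are bounded away from zero and infinity. In particular, Theorem \ref{thmCounts} applies.

Let $h_\theta=f(\cdot\,;\theta)/f_0$, and let $V$ have mass function $q_\theta\propto h_\theta^2f_0$. Then $(x+1)q_\theta(x+1)=\theta^2q_\theta(x)/b_x$, so
\[
EV=\theta^2E(1/b_V),\qquad E\{V(V-1)\}=\theta^2E(V/b_V)\le(EV)^2.
\]
The inequality holds because $1/b_x$ is non-increasing. Thus $\var V\le EV$, and $EV$ is a continuous function of $\theta$ comparable with $\theta^2$.

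Choose $\theta_l$ so that $EV=ld^6$, for $l=1,\ldots,d$. The normalized inner product of $h_\theta$ and $h_{\theta'}$ is $\sum_x\{q_\theta(x)q_{\theta'}(x)\}^{1/2}$. By the Cauchy--Schwarz inequality, this is at most the sum of the two standard deviations divided by the distance between the two means. For distinct $\theta_l$ it is therefore at most $2d^{-5/2}$, and the largest eigenvalue of the Gram matrix tends to one as $d\to\infty$.

Also $\min_lEh_{\theta_l}^2\to\infty$, because $\min_l\theta_l\to\infty$. Finally $\alpha_x\ge\alpha_0b_0^x$, so that
\[
Eh_{\theta_l}^4\le\alpha_0^{-3}\exp(\theta_l^4/b_0^3)\le C\exp(Cd^{14}).
\]
With $d=\lfloor L^{1/15}\rfloor$, Remark \ref{remComp} applies with $\kappa=n^{o(1)}$, and \eqref{eqVarCond} holds by \eqref{eqThree}. Hence $\sigma_n\ge cL^{1/30}$, whereas $W_n\le C(\log L)^2$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

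Aza\"is, J.-M., Gassiat, E. and Mercadier, C. (2009). The likelihood ratio test for general mixture models with or without structural parameter. \emph{ESAIM Probab. Stat.} 13, 301--327.

Battey, H., McCullagh, P. and Xiang, D. (2024). Non-standard boundary behaviour in two-component mixture models. arXiv:2407.20162.

Bickel, P. J. and Chernoff, H. (1993). Asymptotic distribution of the likelihood ratio statistic in a prototypical non regular problem. In \emph{Statistics and Probability: A Raghu Raj Bahadur Festschrift}, 83--96. Wiley.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Boucheron, S. and Massart, P. (2011). A high-dimensional Wilks phenomenon. \emph{Probab. Theory Related Fields} 150, 405--433.

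Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.

Fan, J., Zhang, C. and Zhang, J. (2001). Generalized likelihood ratio statistics and Wilks phenomenon. \emph{Ann. Statist.} 29, 153--193.

Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29, 1233--1263.

Ghosh, S., Guntuboyina, A., Mukherjee, S. and Tran, H.-S. (2026). Gaussian mixtures and non-parametric likelihoods through the lens of statistical mechanics. arXiv:2603.23196.

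Goldstein, L., Nourdin, I. and Peccati, G. (2017). Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \emph{Ann. Appl. Probab.} 27, 1--47.

Groeneboom, P. and Pyke, R. (1983). Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. \emph{Ann. Probab.} 11, 328--345.

Hartigan, J. A. (1985). A failure of likelihood asymptotics for normal mixtures. In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, vol.~II, 807--810. Wadsworth.

Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 799--821.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37, 1647--1684.

Jiang, W. and Zhang, C.-H. (2019). Rate of divergence of the nonparametric likelihood ratio test for Gaussian mixtures. \emph{Bernoulli} 25, 3400--3420.

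Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27, 887--906.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11, 86--94.

Liu, X. and Shao, Y. (2004). Asymptotics for the likelihood ratio test in a two-component normal mixture model. \emph{J. Statist. Plann. Inference} 123, 61--81.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). Combining e-values using demi-supermartingales. arXiv:2603.10329.

Morris, C. (1975). Central limit theorems for multinomial sums. \emph{Ann. Statist.} 3, 165--188.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.

Zhang, Y. and Volgushev, S. (2025). On a surprising behavior of the likelihood ratio test in non-parametric mixture models. arXiv:2509.05610.

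Zhang, Y. and Volgushev, S. (2026). Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087.

\endgroup
\end{document}
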